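\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Euclidean random matrices beyond the spectrum]{Universality of Euclidean random matrices\\ beyond the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean random matrices, log-concave distribution, Wishart matrix, coupling, cavity method.}
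\subjclass[2020]{60B20 ; 52A23.}

\begin{abstract}
We study the law of the whole matrix of distances between $n$ independent points drawn from an isotropic log-concave distribution on $\R^p$, with $n$ proportional to $p$. If $p/n$ exceeds a universal constant, we couple the Gram matrix of the points with a Gaussian Wishart matrix so that the off-diagonal entries agree, in mean square, at the scale of their fluctuations. The distance matrix then depends on the distribution only through the lengths of the points. The order $n\asymp p$ is optimal: for every distribution which is not asymptotically Gaussian, no such coupling exists when $p/n$ is small. As an application, we obtain spectral universality for non-smooth kernels of log-concave vectors, for all values of $p/n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a random vector in $\R^p$ with a log-concave density. We assume that $Y$ is \emph{isotropic}, which here means $\E Y=0$ and $\E YY^T=I$. Let $X$ be the $p\times n$ matrix whose columns $X_1,\dots,X_n$ are independent copies of $Y$. The dimension and the law of $Y$ depend on $n$, and
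\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac pn=y\in(0,\infty).
\end{equation}
We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms. The fluctuations of the distances between the points are described, for $i\ne j$, by
$$
D_{ij}=\frac{|X_i-X_j|^2-2p}{\sqrt p}=\xi_i+\xi_j-2G_{ij},\qquad
\xi_i=\frac{|X_i|^2-p}{\sqrt p},\qquad G_{ij}=\frac{\ip{X_i}{X_j}}{\sqrt p}.
$$
We set $D_{ii}=G_{ii}=0$, and we write $G=G(X)$. Each off-diagonal entry of $G$ has variance $1$.

A Euclidean random matrix, in the sense of M\'ezard, Parisi and Zee \cite{MPZ}, is an entrywise function of $D$. Following El Karoui \cite{EK} and Do and Vu \cite{DV}, Bordenave \cite{Bor} found the limiting spectrum of the matrix $f(|X_i-X_j|^2/p)$ for log-concave $Y$ and smooth $f$. Its off-diagonal entries are $f(2+D_{ij}/\sqrt p)$, so only the linear part of $f$ survives. Kernels which act on the fluctuations themselves, such as the adjacency matrix of a geometric graph, cannot be linearized. For inner products, their spectrum was found by Cheng and Singer \cite{CS} for Gaussian vectors, and in \cite{DV,DLMY} for vectors with independent coordinates.

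Each of these results says that one statistic of the distance matrix forgets the law of $Y$. On the other hand, the law of the infinite distance matrix determines the law of $Y$ up to isometry, see Vershik \cite{Ver}. We ask how many points it takes before the matrix itself remembers that law. When $p\gg n^3$, the matrix $G$ is close in total variation to a Gaussian Wigner matrix, for Gaussian $Y$ \cite{BDER,JL} and, up to logarithms, for independent log-concave coordinates \cite{BG}. In the regime \eqref{eq:ratio} the Wigner approximation is false even for the spectrum, and the candidate is the Wishart matrix.

Let $\Gamma$ be a $p\times n$ matrix with i.i.d.\ standard Gaussian entries, and let $\xi^\circ$ be a copy of $\xi=(\xi_i)_{i\leq n}$ independent of $\Gamma$. We define matrices with zero diagonal by
$$
G^\circ=G(\Gamma),\qquad D^\circ_{ij}=\xi^\circ_i+\xi^\circ_j-2G^\circ_{ij}.
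$$
Our main result is the following.

\begin{theorem}\label{th:main}
If $y\geq360$, there is a coupling of $X$ with $(\xi^\circ,\Gamma)$ such that
$$
\lim_{n\to\infty}\frac1{n^2}\sum_{i\ne j}\E\Big[(G_{ij}-G^\circ_{ij})^2+(D_{ij}-D^\circ_{ij})^2\Big]=0 .
$$
\end{theorem}

No symmetry, smoothness or independence of the coordinates is assumed. The theorem gives at once the universality of every statistic of $D$ which is Lipschitz for the norm $|\cdot|/n$. It gives no rate, and it does not control individual eigenvalues. The constant $360$ is not meant to be sharp, but some condition on $y$ is necessary. Let $\gamma_p$ be the standard Gaussian measure and $W_2$ the quadratic Wasserstein distance, which we apply to random variables as well as to their laws.

\begin{theorem}\label{th:conv}
Assume that $W_2(Y,\gamma_p)^2\geq wp$ for some fixed $w>0$. If $y<w/(8\log(6/\sqrt w))$, then $\liminf_n W_2(G,G^\circ)/n>0$.
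\end{theorem}

This applies for instance to the uniform measure on the cube. If instead $W_2(Y,\gamma_p)^2=o(p)$, coupling the columns one by one gives $W_2(G,G^\circ)=o(n)$ for all $y$. Hence, outside this trivial case, universality of the matrix is lost when $n$ is of order $p$.

The spectrum does not feel this transition. Let $\mu_A$ denote the empirical distribution of the eigenvalues of a symmetric matrix $A$. A block decomposition turns Theorem \ref{th:main} into a statement for all $y$.

\begin{theorem}\label{th:spec}
Let $y\in(0,\infty)$ and let $f:\R\to\R$ be bounded, Borel and almost everywhere continuous. Let $A$ and $A^\circ$ have zero diagonal and entries $f(D_{ij})/\sqrt n$ and $f(D^\circ_{ij})/\sqrt n$. Then, almost surely, $\int\varphi\,d\mu_A-\E\int\varphi\,d\mu_{A^\circ}\to0$ for all bounded continuous $\varphi$. The same holds with $G,G^\circ$ in place of $D,D^\circ$.
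\end{theorem}

In particular, for such kernels the law of Cheng and Singer extends to all isotropic log-concave vectors.

We use one deep result on log-concave vectors, the Kannan--Lov\'asz--Simonovits conjecture. It was recently proved by Bizeul, Klartag and Lehec \cite{BKL}, Song and Zhang \cite{SZ}, and Balasubramanian and Kasiviswanathan \cite{BK}. The value of the constant is taken from E.~Milman \cite[Theorem 1]{Mil}.

\begin{theorem}[\cite{BK,BKL,Mil,SZ}]\label{th:KLS}
Let $C_P=161$. If $x$ is an isotropic log-concave vector in any dimension and $h$ is smooth, then $\Var h(x)\leq C_P\,\E|\nabla h(x)|^2$.
\end{theorem}

We deduce from it an inequality of independent interest: in any linear Gaussian channel, the best estimator of a log-concave vector explains at most a constant times the variance explained by the best linear estimator.

\begin{theorem}\label{th:est}
Let $K=1+2C_P=323$. Let $x$ be isotropic and log-concave in $\R^p$, let $\zeta$ be an independent standard Gaussian vector, and let $\Lambda$ be positive semi-definite. Then
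$$
\E\big|\E[x\mid\Lambda^{1/2}x+\zeta]\big|^2\leq K\tr\Lambda(I+\Lambda)^{-1}.
$$
\end{theorem}

For scalar $\Lambda$, a bound of this form follows from Guan's estimate \cite{Guan}. What matters here is that a direction observed with arbitrarily high precision costs only $K$.

Let us describe the idea behind Theorem \ref{th:main}. A new point $x$ adds the row $X^Tx/\sqrt p$ to $G$. Given $X$, this row is a marginal of $x$ of dimension proportional to $p$, and we cannot expect it to be Gaussian. We therefore condition on $G$ rather than on $X$. After a negligible amount of extra information is revealed, the row is close to $m^Tx/\sqrt p$ plus an independent Gaussian vector, where $m$ is the conditional mean of $X$. Theorem \ref{th:est} then bounds the conditional mean of the new point in terms of $m$. As all points play the same role, this is a self-consistent inequality, and for large $y$ it forces $m$ to be negligible. The conditional law of the row then does not depend on the law of $x$, and the points can be replaced by Gaussian ones one at a time.

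This is an instance of the cavity method. For independent coordinates observed through noise, a universal phase has been predicted in the physics of matrix denoising \cite{BCKO,Sem}. Our argument also covers noisy observations, and then all values of $y$. Let $\Xi$ be an independent symmetric matrix with zero diagonal and i.i.d.\ standard Gaussian entries above it.

\begin{theorem}\label{th:noisy}
Let the columns of $X$ be independent isotropic log-concave vectors, not necessarily with the same law. If $\sigma\geq0$ satisfies
\begin{equation}\label{eq:cond}
(\sqrt y-1)_+^2+y\sigma^2>K,
\end{equation}
then $W_2(G+\sigma\Xi,\,G^\circ+\sigma\Xi)=o(n)$.
\end{theorem}

\section{Proofs}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and $\cL(\cdot\mid U)$ for a conditional law. The letter $\zeta$, with or without indices, denotes a standard Gaussian vector independent of everything else. Auxiliary variables take values in standard Borel spaces, and the probability space is enlarged when needed. Asymptotic statements are proved along arbitrary sequences of laws, so the error terms are uniform in these laws.

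\subsection{Transport and information inequalities}

We begin with some standard tools. Talagrand's inequality \cite{Tal} states that $W_2(\nu,\gamma_d)^2\leq2H(\nu\mid\gamma_d)$, where $H(\cdot\mid\cdot)$ is relative entropy. Consequently, if $\Gamma$ has law $\gamma_d$ and $S$ is a discrete variable with Shannon entropy $H(S)$, then
\begin{equation}\label{eq:tal}
\E\,W_2(\cL(\Gamma\mid S),\gamma_d)^2\leq2H(S).
\end{equation}
Let $x$ be square integrable and $\theta_u=ux+b_u$, where $b$ is a Brownian motion independent of $(x,U)$. The endpoint $\theta_u$ is a sufficient statistic for the path up to time $u$. The formula of Guo, Shamai and Verd\'u \cite{GSV} for the conditional mutual information reads
\begin{equation}\label{eq:immse}
I(x;\theta_u\mid U)=\frac12\int_0^u\E\big|x-\E[x\mid U,\theta_v]\big|^2\,dv,
\end{equation}
and the integrand is non-increasing. If $\Lambda\geq0$ commutes with $C=\Cov(x)$, comparison with the best linear estimator gives
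\begin{equation}\label{eq:lin}
\E\Cov(x\mid\Lambda^{1/2}x+\zeta)\leq C(I+\Lambda C)^{-1}.
\end{equation}
Finally, differential entropy is continuous after smoothing (see \cite{PW} for results of this type): for square integrable $a,b$ in $\R^d$,
\begin{equation}\label{eq:ent}
|h(a+\zeta)-h(b+\zeta)|\leq\sqrt d\;W_2(a,b).
\end{equation}
Indeed, couple $a$ and $b$ optimally and put $z_v=a+v(b-a)+\zeta$. The score of $z_v$ is $-\E[\zeta\mid z_v]$, so $\frac d{dv}h(z_v)=\E\ip{\E[\zeta\mid z_v]}{b-a}$, and we apply the Cauchy--Schwarz inequality.

\subsection{Proof of Theorem \ref{th:est}}

The first lemma is a variant of the Bochner argument in Klartag \cite{Kla}.

\begin{lemma}\label{le:third}
Let $z$ be isotropic with density $e^{-V}$, where $V$ is smooth and $\nabla^2V\geq H$ for a constant matrix $H\geq0$. For every vector $e$,
$$
\big|\E[\ip ez\,zz^T]\big|^2\leq4C_P\big(|e|^2-\ip{He}e\big).
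$$
\end{lemma}

\begin{proof}
Let $L=\Delta-\nabla V\cdot\nabla$. The image of $C_c^\infty$ under $L$ is dense among centered square integrable functions \cite{CFM}. Choose $u_k\in C_c^\infty$ with $-Lu_k\to\ip ez$ in $L^2$. Then $\E\nabla u_k=-\E[zLu_k]\to e$. Bochner's formula and Jensen's inequality give
$$
\E(Lu_k)^2=\E|\nabla^2u_k|^2+\E\ip{\nabla^2V\,\nabla u_k}{\nabla u_k}\geq\E|\nabla^2u_k|^2+\ip{H\E\nabla u_k}{\E\nabla u_k}.
$$
Hence $\limsup\E|\nabla^2u_k|^2\leq\delta:=|e|^2-\ip{He}e$. For a symmetric matrix $B$, Theorem \ref{th:KLS} applied to the coordinates of $\nabla u_k$ yields
$$
\E[\ip ez\ip{Bz}z]=\lim_k2\,\E\ip{\nabla u_k-\E\nabla u_k}{Bz}\leq2\sqrt{C_P\delta}\,|B| .\qedhere
$$
\end{proof}

The left side in Theorem \ref{th:est} is the supremum of $2\E\ip x{F(\Lambda^{1/2}x+\zeta)}-\E|F(\Lambda^{1/2}x+\zeta)|^2$ over bounded continuous $F$. It is thus lower semi-continuous in the law of $x$ for $W_2$. We convolve the density with a narrow Gaussian, multiply it by a wide one and restore isotropy. In this way we may assume that $x$ has density $e^{-V}$ with $V$ smooth and $\eps I\leq\nabla^2V\leq\eps^{-1}I$ for some $\eps>0$.

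Let $a_s$ and $A_s$ be the conditional mean and covariance of $x$ given $(u\Lambda^{1/2}x+b_u)_{u\leq s}$, for $s\in[0,1]$. The potential of the conditional law has Hessian $\nabla^2V+s\Lambda$, so $A_s$ and $A_s^{-1}$ are bounded. These laws form Eldan's stochastic localization \cite{El13}. With $\E_s$ the conditional expectation and $\beta$ a Brownian motion,
$$
dA_s=\E_s\big[(x-a_s)(x-a_s)^T\ip{\Lambda^{1/2}(x-a_s)}{d\beta_s}\big]-A_s\Lambda A_s\,ds .
$$
Put $z=A_s^{-1/2}(x-a_s)$ and $H_s=A_s^{1/2}\Lambda A_s^{1/2}$, and let $e_1,\dots,e_p$ be the columns of $A_s^{1/2}\Lambda^{1/2}$. Conditionally, $z$ satisfies the hypothesis of Lemma \ref{le:third} with $H=sH_s$. Since $\sum e_ke_k^T=H_s$, It\^o's formula shows that the drift of $\log\det A_s$ is
$$
-\tr H_s-\frac12\sum_k\big|\E_s[\ip{e_k}z\,zz^T]\big|^2\geq-\tr H_s-2C_P(\tr H_s-s\tr H_s^2).
$$
Let $\phi(s)=\E\tr H_s=\tr(\Lambda\E A_s)$. Then $\phi'(s)=-\E\tr H_s^2$, so the last parenthesis has expectation $(s\phi(s))'$. By \eqref{eq:lin}, $\E A_s\leq(I+s\Lambda)^{-1}$. Writing $d=\tr\Lambda(I+\Lambda)^{-1}$, we obtain
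$$
\log\det\E A_1\geq\E\log\det A_1\geq-\int_0^1\phi-2C_P\phi(1)\geq-\log\det(I+\Lambda)-2C_Pd .
$$
The matrix $B=(I+\Lambda)^{1/2}\,\E A_1\,(I+\Lambda)^{1/2}$ satisfies $0<B\leq I$, and therefore
$$
\tr\big((I+\Lambda)^{-1}-\E A_1\big)\leq\tr(I-B)\leq-\log\det B\leq2C_Pd.
$$
It follows that $\E|a_1|^2=p-\tr\E A_1\leq d+2C_Pd$. \qed

\subsection{Approximation by functions of a Gaussian vector}

\begin{lemma}\label{le:approx}
For each $\eps>0$ there is $M$, independent of $p$, with the following property. For every isotropic log-concave $x$ in $\R^p$ there are an $M$-Lipschitz map $\Psi:\R^p\to\R^p$ and a matrix function $\tau$ such that, for $g$ with law $\gamma_p$,
\begin{enumerate}
\item[(a)] $\E\Psi(g)=0$ and $W_2(x,\Psi(g))^2\leq\eps p$;
\item[(b)] $\E[\Psi(g)F(\Psi(g))]=\E[\tau(g)\nabla F(\Psi(g))]$ for all smooth Lipschitz $F:\R^p\to\R$;
\item[(c)] $\|\tau\|\leq M^2$, and $\Var\ip{\tau(g)}B\leq4M^4|B|^2$ for all matrices $B$.
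\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_s$ be the density of $x+\sqrt s\,\zeta$. By \eqref{eq:immse} and Theorem \ref{th:est},
$$
H\big(\cL(\sqrt t\,x+\zeta)\mid\gamma_p\big)=\frac{tp}2-I(x;\theta_t)=\frac12\int_0^t\E|\E[x\mid\theta_v]|^2dv\leq\frac{Kt^2p}4 .
$$
Taking $t=1/s$, Talagrand's inequality gives $W_2(\rho_s,\sqrt s\,g)^2\leq Kp/(2s)$.

Next we use the heat flow map of \cite{KM,KP}. The densities $\rho_s$ are transported by the flow of the vector field $-\frac12\nabla\log\rho_s$. Since $0\leq-\nabla^2\log\rho_s\leq I/s$, this flow is well defined for $s>0$ and expands distances. So for $\delta<s$ there is a $1$-Lipschitz map $T$ sending $\rho_s$ to $\rho_\delta$. The map $\Psi_0(g)=T(\sqrt s\,g)$ is $\sqrt s$-Lipschitz, and
$$
W_2(x,\Psi_0(g))\leq\sqrt{\delta p}+\sqrt{Kp/(2s)}.
$$
Let $\Psi(g)$ be $\E_\zeta\Psi_0(g+\eta\zeta)$ minus its mean. Smoothing adds at most $\eta\sqrt{sp}$ to the distance, and centering does not increase it. Choosing $\delta$, $s$ and $\eta$ in this order gives (a). Let $J$ be the Jacobian matrix of $\Psi$. Then $\partial_eJ=\eta^{-1}\E_\zeta[\partial_e\Psi_0(g+\eta\zeta)\,\zeta^T]$. By Bessel's inequality, $\|J\|\leq M$ and $|\partial_eJ|\leq M|e|$, with $M=\sqrt s/\eta$ and $\eta\leq1$.

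As in \cite{Cha}, put $\tau=\widetilde JJ^T$, where $\widetilde J(g)=\int_0^1\E_\zeta J(vg+\sqrt{1-v^2}\,\zeta)\,dv$. Then (b) is the Gaussian covariance identity. We have $\|\tau\|\leq M^2$ and $|\partial_e\tau|\leq2M^2|e|$, so (c) follows from the Gaussian Poincar\'e inequality.
\end{proof}

\subsection{A pinning lemma}

Revealing a little information removes correlations from a conditional law. This idea goes back to Montanari \cite{Mon}; for Gaussian observations see \cite{EAM,El20}. We need a form in which the conditional covariance is also stable, in trace norm.

In this subsection and the next, $X$ has independent isotropic log-concave columns and is regarded as a vector of $\R^N$, $N=np$. Let $Z$ be any random variable, and let $\Theta_s=sX+B_s$, where $B$ is a Brownian motion in $\R^N$ independent of $(X,Z)$. Write $\Theta^s$ for the path up to time $s$, and set
$$
q(s)=\frac1N\,\E\big|\E[X\mid Z,\Theta^s]\big|^2\in[0,1].
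$$

\begin{lemma}\label{le:pin}
Fix $t>0$. There are $s\in[t,2t]$ and a random variable $T$, both depending on $n$, such that $U=(Z,\Theta^s,T)$, $m=\E[X\mid U]$ and the $N\times N$ matrix $\cC=\Cov(X\mid U)$ satisfy:
\begin{enumerate}
\item[(i)] $\E|m|^2\leq Nq(2t)+o(N)$;
\item[(ii)] for each fixed $L>0$, $\E\tr(\cC\mathbf 1_{\cC>L})\leq4N/(tL)+o(N)$;
\item[(iii)] uniformly over random variables $V$ with $I(X;V\mid U)\leq n^{3/2}$,
$$
\E\big|\E[X-m\mid U,V]\big|^2+\E\big\|\E[(X-m)^{\otimes2}\mid U,V]-\cC\big\|_1=o(N).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $q$ is continuous and non-decreasing. Let $s$ maximize $q(s)-s/t$ on $[t,\infty)$. Then $s\leq2t$, and $q(s+h)\leq q(s)+h/t$ for all $h\geq0$.

Consider the potential $\Phi(U)=\E\tr\sqrt{\Cov(X\mid U)}\in[0,N]$. Start from $U=(Z,\Theta^s)$. As long as there is a $V$ with
$$
I(X;V\mid U)\leq n^{3/2}\qquad\text{and}\qquad\Phi(U,V)\leq\Phi(U)-Nn^{-1/4},
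$$
append it to $U$. This stops after at most $n^{1/4}$ steps. Let $T$ be the list of appended variables. By the chain rule, $I(X;T\mid Z,\Theta^s)\leq n^{7/4}$.

Now let $S$ be any variable with $I(X;S\mid Z,\Theta^s)\leq2n^{7/4}$. Draw the increments of $B$ after time $s$ independently of $(X,Z,\Theta^s,S)$. For $u\geq s$ define $q_S(u)$ like $q(u)$, with $S$ added to the conditioning. Then $q_S\geq q$, and \eqref{eq:immse} gives, for $v>s$,
$$
\frac N2\int_s^v(q_S-q)=I(X;\Theta^v\mid Z,\Theta^s)-I(X;\Theta^v\mid Z,\Theta^s,S)\leq I(X;S\mid Z,\Theta^s)=o(N).
$$
We restrict the integral to $[s+h,s+2h]$ and use monotonicity. For each fixed $h>0$,
\begin{equation}\label{eq:qS}
q(s)\leq q_S(s)\leq q_S(s+h)\leq q(s)+2h/t+o(1).
\end{equation}
Thus $q_S(s)=q(s)+o(1)$. The choice $S=T$ proves (i). Comparing it with $S=(T,V)$ bounds the first term in (iii).

By \eqref{eq:lin}, applied conditionally on $U$ with $\Lambda=hI$,
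$$
N\big(q_T(s+h)-q_T(s)\big)\geq\E\tr\big(h\cC^2(I+h\cC)^{-1}\big)\geq\tfrac12\,\E\tr(\cC\mathbf 1_{\cC>1/h}).
$$
With \eqref{eq:qS} and $h=1/L$, this proves (ii).

Finally, let $\cD=\E[(X-m)^{\otimes2}\mid U,V]$ and $\Delta=\sqrt\cD-\sqrt\cC$. We have $\cD\geq\Cov(X\mid U,V)$ and $\E[\cD\mid U]=\cC$. In particular $\cD$ vanishes on the kernel of $\cC$. Taking inverses on the range of $\cC$ and expanding the square, the stopping rule gives
$$
\E\tr(\cC^{-1/2}\Delta^2)=2\,\E\tr\sqrt\cC-2\,\E\tr\sqrt\cD\leq2\big(\Phi(U)-\Phi(U,V)\big)\leq2Nn^{-1/4}.
$$
With $\Pi=\mathbf 1_{\cC>L}$, we have $|\Delta|^2\leq\sqrt L\tr(\cC^{-1/2}\Delta^2)+2\tr\Pi\cD+2\tr\Pi\cC$. Hence
$$
\E|\Delta|^2\leq2\sqrt L\,Nn^{-1/4}+4\,\E\tr\Pi\cC .
$$
Since $L$ is arbitrary, (ii) shows that $\E|\Delta|^2=o(N)$. The identity $\cD-\cC=\Delta\sqrt\cD+\sqrt\cC\,\Delta$ now gives $\E\|\cD-\cC\|_1\leq2\sqrt N(\E|\Delta|^2)^{1/2}=o(N)$.
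\end{proof}

\subsection{The conditional law of a new row}

Let $U$ and $m$ be given by Lemma \ref{le:pin}. Put $\widetilde X=X-m$, and define the $n\times n$ matrix $C=\E[\widetilde X^T\widetilde X\mid U]/p$.

\begin{proposition}\label{prop:row}
Let $x$ be isotropic, log-concave and independent of $(X,U)$, and let $r=\widetilde X^Tx/\sqrt p$. Then
$$
\E\,W_2\big(\cL(x,r\mid U),\ \cL(x)\otimes\cN(0,C)\big)^2=o(n).
$$
\end{proposition}

The proof is Stein's method. Lemma \ref{le:pin} is used to replace the Stein kernel of $r$ by its conditional mean.

\subsubsection*{Step 1 : replacement of $x$}
Note that $C=\Cov(r\mid U)$. By Lemma \ref{le:approx}, we can couple $x$ with $x'=\Psi(g)$, independently of $(X,U)$, so that $\E|x-x'|^2\leq\eps p$. Let $r'=\widetilde X^Tx'/\sqrt p$. Since $\E\widetilde X\widetilde X^T\leq\E XX^T=nI$, we have $\E|r-r'|^2\leq\eps n$. A Gaussian pair with the same conditional covariance as $(r,r')$ shows that
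$$
\E\,W_2\big(\cN(0,C),\cN(0,\Cov(r'\mid U))\big)^2\leq\eps n.
$$
As $\eps$ is arbitrary, we may assume from now on that $x=\Psi(g)$ with $M$ fixed, and that $C=\Cov(r\mid U)$.

\subsubsection*{Step 2 : smooth test functions}
Gaussian concentration gives $\E\ip xv^4=O(|v|^4)$, and log-concavity gives $\E|\widetilde X|^4=O(N^2)$. So both measures in the proposition have expected fourth moment $O(n^2)$. By H\"older's inequality, it suffices to prove that their expected $W_1$ distance is $o(\sqrt n)$.

We use Kantorovich duality. By the regularization of Lasry and Lions \cite{LL}, followed by a mollification, a bounded $1$-Lipschitz function is uniformly within $\lambda$ of a smooth $1$-Lipschitz function whose Hessian has operator norm at most $2/\lambda$. We take for $\lambda$ a small multiple of $\sqrt n$. Also, adding a noise $\eta\zeta$ to $r$ costs at most $\eta\sqrt n$. It is therefore enough to prove the following, for fixed $c,\eta>0$. If $f=f_U$ is a smooth $1$-Lipschitz function on $\R^p\times\R^n$, depending measurably on $U$, with $\|\nabla^2f\|\leq c/\sqrt n$, then $F(1)-F(0)=o(\sqrt n)$, where
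$$
F(u)=\E f(x,r_u),\qquad r_u=\sqrt u\,(r+\eta\zeta_1)+\sqrt{1-u}\,(C+\eta^2I)^{1/2}\zeta_2 .
$$

\subsubsection*{Step 3 : integration by parts}
Let $H_1=\nabla_x\nabla_rf(x,r_u)$ and $H_2=\nabla_r^2f(x,r_u)$, of sizes $p\times n$ and $n\times n$. They satisfy $\|H_i\|\leq c/\sqrt n$ and $|H_i|\leq c$. We differentiate $F$, integrate by parts in $\zeta_1$ and $\zeta_2$, and use Lemma \ref{le:approx}(b) for $x$, with $(X,U)$ fixed. The terms in $\eta^2$ cancel, and
\begin{equation}\label{eq:stein}
2F'(u)=\frac1{\sqrt{up}}\,\E\ip{\tau^T\widetilde X}{H_1}+\E\Big\langle\frac{\widetilde X^T\tau\widetilde X}p-C,\;H_2\Big\rangle .
\end{equation}

\subsubsection*{Step 4 : conditioning}
Let $V=(g,\,r+\eta\zeta_1)$. Since $g$ is independent of $(X,U)$, \eqref{eq:immse} gives $I(X;V\mid U)\leq\E|r|^2/(2\eta^2)=O(n)$. So Lemma \ref{le:pin}(iii) applies to $V$. The matrices $\tau$, $H_1$ and $H_2$ are functions of $(U,V,\zeta_2)$, and we condition on these variables. The first term in \eqref{eq:stein} is then at most
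$$
\frac{cM^2}{\sqrt{up}}\;\E\big|\E[\widetilde X\mid U,V]\big|=\frac{o(\sqrt n)}{\sqrt u}
$$
in absolute value. Let $\cD=\E[\widetilde X^{\otimes2}\mid U,V]$, acting on $\R^p\otimes\R^n$. Since $\E\tau=\Cov(x)$, we have $p\ip C{H_2}=\ip\cC{(\E\tau)\otimes H_2}$. The second term in \eqref{eq:stein} therefore equals
$$
\frac1p\,\E\ip{\cD-\cC}{\tau\otimes H_2}
+\frac1p\,\E\ip{\cC\mathbf 1_{\cC>L}}{(\tau-\E\tau)\otimes H_2}
+\frac1p\,\E\ip{\cC\mathbf 1_{\cC\leq L}}{(\tau-\E\tau)\otimes H_2}.
$$
Here $\|\tau\otimes H_2\|\leq cM^2/\sqrt n$. By Lemma \ref{le:pin}(iii) the first summand is $o(\sqrt n)$, and by (ii) the second is at most $8cM^2\sqrt n/(tL)+o(\sqrt n)$ in absolute value.

For the third summand, let $B_{jl}$, $1\leq j,l\leq n$, be the $p\times p$ blocks of $\cC\mathbf 1_{\cC\leq L}$. They are independent of $\tau$, and $\E\sum|B_{jl}|^2\leq LN$. By Lemma \ref{le:approx}(c), this summand is bounded by
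$$
\frac cp\Big(\sum_{j,l}\E\ip{B_{jl}}{\tau-\E\tau}^2\Big)^{1/2}\leq\frac{2cM^2\sqrt{LN}}p=O(1).
$$
All these bounds are uniform in $u$ and $f$. We integrate over $u\in(0,1)$, and let $n\to\infty$ and then $L\to\infty$. This proves Proposition \ref{prop:row}. \qed

\subsection{Proof of Theorem \ref{th:noisy}}

Since $W_2(G,G+\sigma\Xi)\leq\sigma n$, the case $\sigma=0$ follows from the case $\sigma>0$. Fix $\sigma>0$ and let $Z=G(X)+\sigma\Xi$. Define
$$
Q_n(t)=\sup\ \max_{j\leq n}\ \frac1p\,\E\big|\E[X_j\mid Z,\Theta^t]\big|^2\in[0,1],\qquad Q(t)=\limsup_{n\to\infty}Q_n(t),
$$
where the supremum is over all choices of the $n$ isotropic log-concave laws of the columns. The main point is that $Q(t)\to0$ as $t\to0$.

\subsubsection*{Step 1 : removal of one point}
Fix $t>0$ and a column $x=X_j$. Let $X'$, $Z'$ and $\Theta'$ be obtained by deleting the index $j$, and let $\theta$ be the $j$-th column of $\Theta$. We apply Lemma \ref{le:pin} to $(X',Z')$, with $n-1$ in place of $n$. This gives $U$, $m$ and $C$. We take $(X',U)$ independent of $x$, $\theta$ and the $j$-th row of $\Xi$. The off-diagonal part of the $j$-th row of $Z$ is
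$$
R=\frac{m^Tx}{\sqrt p}+r+\sigma\zeta,\qquad r=\frac{(X'-m)^Tx}{\sqrt p}.
$$
Put $P=m^Tm/p$. Conditioning on less information decreases the $L^2$ norm of a conditional mean, so Lemma \ref{le:pin}(i) gives
\begin{equation}\label{eq:P}
\E\tr P\leq nQ_n(2t)+o(n).
\end{equation}

Let $\Sigma=X'^TX'/p$ and $\overline\Sigma=\E[\Sigma\mid U]=P+C$. By Theorem \ref{th:KLS}, $\Var\ip{BX_i}{X_i}\leq4C_Pp\|B\|^2$ for every matrix $B$. Under this condition, the Marchenko--Pastur theorem for independent columns \cite{BZ} applies: $\E\mu_\Sigma$ converges weakly to a law of mean $1$ carried by $[\lambda_-,\lambda_+]$, where $\lambda_-=(1-y^{-1/2})_+^2$ and $\lambda_+=(1+y^{-1/2})^2$. The mean of $\E\mu_\Sigma$ is also $1$. By Jensen's inequality for convex trace functions,
\begin{equation}\label{eq:MP}
\E\tr(\lambda_--\overline\Sigma)_++\E\tr(\overline\Sigma-\lambda_+)_+\leq\E\tr(\lambda_--\Sigma)_++\E\tr(\Sigma-\lambda_+)_+=o(n).
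\end{equation}

\subsubsection*{Step 2 : comparison with a Gaussian channel}
Let $\hat R=m^Tx/\sqrt p+\hat r+\sigma\zeta$ where, given $U$, the vector $\hat r$ has law $\cN(0,C)$ and is independent of the other variables. Set
$$
e(u)=\E|x-\E[x\mid U,R,\theta_u]|^2,\qquad\hat e(u)=\E|x-\E[x\mid U,\hat R,\theta_u]|^2 .
$$
Truncating singular values, we write $m=m_1+m_2$ with $\|m_1\|^2\leq\lambda_+p$ and $|m_2|^2\leq p\tr(P-\lambda_+)_+$. Since $P\leq\overline\Sigma$, \eqref{eq:MP} gives $\E|m_2^Tx|^2/p=o(n)$. Proposition \ref{prop:row} then shows that the conditional laws, given $U$, of
$$
(x,\ m^Tx/\sqrt p+r)\qquad\text{and}\qquad(x,\ m^Tx/\sqrt p+\hat r)
$$
are at expected squared $W_2$ distance $o(n)$. Now
$$
I(x;\theta_u\mid U,R)=h(\sqrt u\,x+\zeta_1,\,R/\sigma\mid U)-h(R/\sigma\mid U)-h(\zeta_1),
$$
and the same holds for $\hat R$. By \eqref{eq:ent}, the two mutual informations differ by $o(n)$ for each fixed $u$. We use this for $u=t$ and $u=2t$. By \eqref{eq:immse} and monotonicity,
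\begin{equation}\label{eq:e}
t\,e(t)\geq\int_t^{2t}e=\int_t^{2t}\hat e+o(n)\geq t\,\hat e(2t)+o(n).
\end{equation}

\subsubsection*{Step 3 : the self-consistent inequality}
Given $U$, observing $(\hat R,\theta_{2t})$ amounts to a Gaussian channel with matrix $\Lambda+2tI$, where $\Lambda=m(C+\sigma^2I)^{-1}m^T/p$. Theorem \ref{th:est} gives
$$
p-\hat e(2t)\leq2Ktp+K\,\E\tr\Lambda(I+\Lambda)^{-1}.
$$
Let $s_i$ be the eigenvalues of $\overline\Sigma$. In a corresponding eigenbasis $0\leq P_{ii}\leq s_i$, so
$$
\tr\Lambda(I+\Lambda)^{-1}=\tr P(\overline\Sigma+\sigma^2I)^{-1}=\sum_i\frac{P_{ii}}{s_i+\sigma^2}\leq\frac{\tr P+\tr(\lambda_--\overline\Sigma)_+}{\lambda_-+\sigma^2}.
$$
The pair $(Z,\Theta^t)$ is a function of $U$, $R$ and the path of $\theta$ up to time $t$. Hence $\E|\E[x\mid Z,\Theta^t]|^2\leq p-e(t)$. We combine these bounds with \eqref{eq:P}, \eqref{eq:MP} and \eqref{eq:e}. As the laws and the index $j$ were arbitrary,
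$$
Q(t)\leq2Kt+\kappa\,Q(2t),\qquad\kappa=\frac K{y(\lambda_-+\sigma^2)} .
$$
Condition \eqref{eq:cond} says that $\kappa<1$. The function $Q$ is bounded and non-decreasing, so it has a limit at $0^+$, and this limit is $0$.

\subsubsection*{Step 4 : replacement of the points}
Keep the notation of Step 1. Let $R^\circ$ be the row obtained when $x$ is replaced by a standard Gaussian vector. Proposition \ref{prop:row} applies to both vectors, with the same $U$ and $C$. Since $\E|m^Tx|^2/p=\E\tr P$, \eqref{eq:P} shows that $\cL(R\mid U)$ and $\cL(R^\circ\mid U)$ are both at expected squared distance at most $nQ_n(2t)+o(n)$ from $\cN(0,C+\sigma^2I)$. By the convexity of $W_2^2$,
$$
\E\,W_2\big(\cL(R\mid Z'),\cL(R^\circ\mid Z')\big)^2\leq4nQ_n(2t)+o(n).
$$
The left side does not depend on $t$. By Step 3 it is $o(n)$, uniformly in the laws and in $j$.

Let $Z^{(j)}$ be the noisy Gram matrix in which the first $j$ columns of $X$ are replaced by Gaussian ones. We have just shown that $Z^{(j-1)}$ and $Z^{(j)}$ can be coupled so that they agree outside the $j$-th row and column, and $\E|Z^{(j)}-Z^{(j-1)}|^2=o(n)$. Glue these $n$ couplings together. The entry $(i,j)$ changes only at steps $i$ and $j$, so
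$$
\E|Z^{(n)}-Z^{(0)}|^2\leq2\sum_{j=1}^n\E|Z^{(j)}-Z^{(j-1)}|^2=o(n^2).
$$
This proves Theorem \ref{th:noisy}. \qed

\subsection{Proof of Theorem \ref{th:main}}

Since $(\sqrt{360}-1)^2>323$, Theorem \ref{th:noisy} with $\sigma=0$ provides a coupling of $X$ with a standard Gaussian matrix $\Gamma'$ such that $\E|G(X)-G(\Gamma')|^2=o(n^2)$. It remains to make the Gaussian matrix independent of the lengths.

By Theorem \ref{th:KLS}, $\E\xi_i^2\leq4C_P$. So $S=(\lfloor n\xi_i\rfloor)_{i\leq n}$ has entropy $O(n\log n)$. By \eqref{eq:tal}, there is a standard Gaussian matrix $\Gamma$, independent of $S$, with $\E|\Gamma-\Gamma'|^2=O(n\log n)$. We have
$$
|G(\Gamma)-G(\Gamma')|\leq(\|\Gamma\|+\|\Gamma'\|)\,|\Gamma-\Gamma'|/\sqrt p
$$
and $\E\|\Gamma\|^2=O(p)$. The left side thus has mean $O(\sqrt{n\log n})$. Its fourth moment is $O(n^4)$, so its second moment is $o(n^2)$.

Finally, draw $\xi^\circ$ from $\cL(\xi\mid S)$, independently of all other variables given $S$. Then $\xi^\circ$ is a copy of $\xi$, it is independent of $\Gamma$, and $|\xi_i-\xi_i^\circ|\leq1/n$ for all $i$. \qed

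\subsection{Proof of Theorem \ref{th:conv}}

Suppose that, along a subsequence, there is a coupling with $\E|G(X)-G(\Gamma)|^2=o(n^2)$. The diagonal terms are controlled by $\E\xi_i^2=O(1)$, so $\E|X^TX-\Gamma^T\Gamma|^2=o(n^2p)$. Put $S_1=(X^TX)^{1/2}$ and $S_2=(\Gamma^T\Gamma)^{1/2}$. We have $\|X\Gamma^T\|_1=\|S_1S_2\|_1\geq\tr S_1S_2$. With the Powers--St\o rmer inequality $|S_1-S_2|^2\leq\|S_1^2-S_2^2\|_1$, this gives
$$
\min_{O\in O(p)}|X-O\Gamma|^2=|X|^2+|\Gamma|^2-2\|X\Gamma^T\|_1\leq|S_1-S_2|^2\leq\sqrt n\,|X^TX-\Gamma^T\Gamma|.
$$
The right side has expectation $o(np)$.

Let $\eps=\sqrt w/2$. We have $\eps<1$, because $w\leq2$. The group $O(p)$ has an $\eps$-net for the operator norm with at most $(3/\eps)^{p^2}$ points. If $O$ is the net point nearest to a minimizer, then $\E|X-O\Gamma|^2\leq(\eps^2+o(1))np$. By \eqref{eq:tal} with $S=O$, rotation invariance and the convexity of $W_2^2$,
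$$
W_2(O\Gamma,\gamma_{np})^2\leq2p^2\log(3/\eps).
$$
On the other hand, $W_2(X,\gamma_{np})^2=nW_2(Y,\gamma_p)^2\geq wnp$. The triangle inequality yields $\sqrt w\leq\eps+\sqrt{2y\log(3/\eps)}$, that is, $y\geq w/(8\log(6/\sqrt w))$. \qed

\subsection{Proof of Theorem \ref{th:spec}}

We treat $D$. For $G$, the proof is the same with the lengths omitted. Changing one point changes $A$ by a matrix of rank at most $2$. As in \cite[Section 2.2]{Bor}, the Azuma--Hoeffding inequality reduces the problem to comparing $\E\mu_A$ with $\E\mu_{A^\circ}$. All the spectral measures involved have second moment at most $\|f\|_\infty^2$. So we may pass to a subsequence along which $\E\mu_A\to\mu$ and $\E\mu_{A^\circ}\to\mu^\circ$, and we must show that $\mu=\mu^\circ$.

\subsubsection*{Step 1 : trigonometric kernels}
Along a further subsequence, $D^\circ_{12}$ converges in law to some $\pi$. This limit has a Gaussian convolution factor, so it is absolutely continuous. Theorem \ref{th:main}, applied to a small proportion of the points, shows that $D_{12}$ has the same limit. For a trigonometric polynomial $f_0$, the expectation of $(f-f_0)^2$ at $D_{12}$ and at $D^\circ_{12}$ thus tends to $\int(f-f_0)^2d\pi$, which can be made arbitrarily small. By the Hoffman--Wielandt inequality, we may assume that $f$ is a trigonometric polynomial. In particular $f$ is Lipschitz.

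Then $A^\circ$ is a finite linear combination of matrices with off-diagonal entries $\cos(\omega G^\circ_{ij})/\sqrt n$ or $\sin(\omega G^\circ_{ij})/\sqrt n$, multiplied on both sides by diagonal unitary matrices. By \cite{CS}, each of these kernel matrices has a limiting spectral distribution. It is the free convolution of a semicircle law and an affine image of a Marchenko--Pastur law \cite{FM}, so it has compact support. By Weyl's inequalities, there is $L$ such that the expected number of singular values of $A^\circ$ above $L$ is $o(n)$. The same then holds for every submatrix of $A^\circ$.

\subsubsection*{Step 2 : blocks}
Fix $k\geq1$. Split $\{1,\dots,n\}$ into $\ell$ intervals of nearly equal lengths, where $\ell$ is fixed and $\ell y\geq720k$. This cuts $A$ and $A^\circ$ into blocks $A_{ab}$ and $A^\circ_{ab}$. Theorem \ref{th:main} applies to the points in any union of at most $2k$ intervals. For each such union, it gives a coupling under which $\E|A_{ab}-A^\circ_{ab}|^2=o(n)$ for all the blocks concerned. In particular, the expected number of singular values of $A_{ab}$ above $2L$ is $o(n)$.

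Let $\hat A$ and $\hat A^\circ$ be obtained by truncating the singular values of each block at $2L$. They are symmetric, their norms are at most $2L\ell$, and they differ from $A$ and $A^\circ$ by matrices of expected rank $o(n)$. By interlacing, $\E\mu_{\hat A}\to\mu$ and $\E\mu_{\hat A^\circ}\to\mu^\circ$. Hence $\mu$ and $\mu^\circ$ have compact support, and the moments converge. We expand
$$
\E\tr\hat A^k=\sum_{a_1,\dots,a_k=1}^\ell\E\tr\big(\hat A_{a_1a_2}\hat A_{a_2a_3}\cdots\hat A_{a_ka_1}\big).
$$
Each term involves at most $k$ intervals, and we may use a different coupling for each term. The truncation is the Hilbert--Schmidt projection onto a convex set, so it is $1$-Lipschitz. Each term therefore differs from its analogue for $\hat A^\circ$ by at most $k(2L)^{k-1}\sqrt n\cdot o(\sqrt n)=o(n)$. So $\mu$ and $\mu^\circ$ have the same $k$-th moment. Since $k$ is arbitrary, $\mu=\mu^\circ$. \qed

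\end{document}
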